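# A short proof of the invariance principle for linear processes under Hannan's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dedecker, Merlevède and Peligrad on the convergence of the partial sums of a linear process to a mixture of fractional Brownian motions, together with its maximal inequality. The innovations need not be adapted or ergodic. One identity yields both the moment bound and the martingale approximation, and the limiting characteristic function is then read from a finite product. The proof uses no martingale central limit theorem, no tightness criterion and no theory of regular variation. As a by-product, we remove a hypothesis from a companion result on convergence to Brownian motion.

*Keywords:* fractional Brownian motion; Hannan's condition; invariance principle; linear process; martingale approximation; maximal inequality.

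## 1. Introduction and notation

Let $T$ be an invertible, bimeasurable, measure-preserving map of a probability space $(\Omega,\mathcal A,\mathbf P)$, with invariant $\sigma$-algebra $\mathcal I$. Fix a $\sigma$-algebra $\mathcal F_0\subseteq T^{-1}(\mathcal F_0)$ and put $\mathcal F_j=T^{-j}(\mathcal F_0)$. For integrable $Y$, set
$$P_j(Y)=\mathbf E(Y|\mathcal F_j)-\mathbf E(Y|\mathcal F_{j-1}),\qquad\text{so that}\qquad P_j(Y\circ T^j)=P_0(Y)\circ T^j .$$
We call $Y$ a *martingale difference* if $Y=P_j(Y)$ for some $j$.

Throughout, $\xi_j=\xi_0\circ T^j$, where $\xi_0\in\mathbf L^2$ is *regular*: it is $\bigvee_j\mathcal F_j$-measurable and $\mathbf E(\xi_0|\bigcap_j\mathcal F_j)=0$. Equivalently, $\xi_0=\sum_jP_j(\xi_0)$ in $\mathbf L^2$. Sums with no indicated range are over $\mathbf Z$. We write $\|\cdot\|_q$ for the norm of $\mathbf L^q$, $\|\cdot\|$ for the norm of $\ell^2=\ell^2(\mathbf Z)$, and $\tau$ for the shift $(\tau b)_j=b_{j+1}$. With
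$$p_k=P_0(\xi_k)\qquad\text{and}\qquad D_q=\sum_k\|p_k\|_q,$$
the condition of Hannan [7] reads
$$D_2<\infty. \tag{1}$$

Given a non-zero real sequence $a\in\ell^2$, consider the linear process $X_k=\sum_ja_j\xi_{k-j}$, and let
$$S_n=X_1+\cdots+X_n,\qquad S_n^*=\max_{k\le n}|S_k|.$$
Then $S_n=\sum_jc_{n,j}\xi_j$, where $c_{n,j}=a_{1-j}+\cdots+a_{n-j}$. We put $c_n=(c_{n,j})_j$ and $v_n=\|c_n\|$, with $S_0=0$ and $c_0=0$. The main result asks only one thing of the coefficients: for some $\beta\in\,]0,2]$,
$$v_{[nt]}^2/v_n^2\to t^\beta\qquad\text{for every }t\in\,]0,1]. \tag{2}$$

For i.i.d. innovations, the convergence of $\{v_n^{-1}S_{[nt]}\}$ to a fractional Brownian motion under (2) goes back to Davydov [3]. Konstantopoulos and Sakhanenko [9] showed that two moments suffice when $\beta>1$. For adapted innovations satisfying (1), the central limit theorem is due to Peligrad and Utev [14]. Wu and Shao [17] obtained the functional theorem for fractionally integrated functions of i.i.d. sequences. The general statement, reproved here as Theorem 3.1, is that of Dedecker, Merlevède and Peligrad [4], Theorems 3.1 and 3.2.

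The proof in [4] starts from a truncated coboundary decomposition with four remainder terms. It then applies the central limit theorem for martingale arrays, taking the verification of its hypotheses from [13] and [14]. Tightness comes from a lemma of Taqqu [15], and the maximal inequality from a separate chaining lemma. Later treatments of related models rest on comparable tools. Peligrad [12] uses the blocking argument of [14] and Taqqu's lemma. Klicnarová, Volný and Wang [8], who study functions of i.i.d. fields, use a central limit theorem for $m$-dependent arrays.

We keep the classical plan of approximating by a martingale, and show that three observations make these tools unnecessary.

First, $\sum_jb_j\xi_j$ is exactly a series of martingales whose weights are the shifts $\tau^kb$. The approximating martingale is the same series with the shifts erased. The approximation therefore reduces to the triangle inequality.

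Second, for martingale differences $f=P_0(f)$, the map $f\mapsto\sum_jb_jf\circ T^j$ is a multiple of an isometry. So it is enough to treat bounded $f$, for which the characteristic function can be computed directly.

Third, cutting the time interval in half gives a contracting recursion for $\|S_n^*\|_q/v_n$. This proves the maximal inequality, from which the functional convergence follows.

Besides Lévy's continuity theorem and the portmanteau theorem (see [1]), we quote two results in the proof of Theorem 3.1.

* *Von Neumann's ergodic theorem.* For $g\in\mathbf L^2$, the averages $m^{-1}\sum_{l=0}^{m-1}g\circ T^l$ converge to $\mathbf E(g|\mathcal I)$ in $\mathbf L^2$.
* *Burkholder's inequality* ([6], Theorem 2.10). For $q\in[2,\infty[$ and finitely many $g_j=P_j(g_j)\in\mathbf L^q$, one has $\|\sum_jg_j\|_q\le C_q\|\sum_jg_j^2\|_{q/2}^{1/2}$. For $q=2$ this is orthogonality, and $C_2=1$.

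Section 2 states the results on weighted sums, and Section 3 the invariance principles. All proofs are in Section 4.

## 2. Martingale representation and central limit theorem for weighted sums

Assume (1). For $b\in\ell^2$, write
$$L_b(f)=\sum_jb_j\,f\circ T^j,\qquad\text{and let}\qquad d=\sum_kp_k .$$
Thus $d=P_0(d)\in\mathbf L^2$ and $S_n=L_{c_n}(\xi_0)$.

**Proposition 2.1.** *For every $b\in\ell^2$, the series $L_b(\xi_0)$ converges in $\mathbf L^2$, and*
$$L_b(\xi_0)=\sum_kL_{\tau^kb}(p_k). \tag{3}$$
*Consequently, for $q\in[2,\infty[$ with $D_q<\infty$,*
$$\|L_b(\xi_0)\|_q\le C_qD_q\|b\|, \tag{4}$$
*and*
$$\|L_b(\xi_0)-L_b(d)\|_2\le\sum_k\|\tau^kb-b\|\,\|p_k\|_2 . \tag{5}$$

**Remark 2.1.** Grouping the projections by their lag is the standard way to exploit (1), and it is how (4) is obtained in [4], Proposition 2.1. Moving the lag onto the weights, as in (3), also gives (5). This bound takes the place of [4], Proposition 2.2.

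The next lemma records two known facts which deal with the lack of ergodicity.

**Lemma 2.1.** *Every martingale difference $g\in\mathbf L^1$ satisfies $\mathbf E(g|\mathcal I)=0$. Moreover, the series $\eta=\sum_k\mathbf E(\xi_0\xi_k|\mathcal I)$ converges absolutely in $\mathbf L^1$, and $\eta=\mathbf E(d^2|\mathcal I)$.*

**Proposition 2.2.** *Let $b_n\in\ell^2$ satisfy $\|b_n\|\to\sigma\in[0,\infty[$ and $\|\tau b_n-b_n\|\to0$. Then*
$$\mathbf E\exp\big(\mathrm iL_{b_n}(\xi_0)\big)\to\mathbf E\exp(-\sigma^2\eta/2).$$

**Remark 2.2.** This is [4], Proposition 5.1, without the assumption $\sup_j|b_{n,j}|\to0$, which is known to be redundant (see [8], Remark 2.7). The product in our proof is the device of McLeish [10]. The estimates (9) and (12) and the convergence of the sum of squares have counterparts in [14], Lemma A.1 and Proposition 4. For that convergence we replace the blocks of [14] by the usual summation by parts behind weighted mean ergodic theorems (compare Cohen [2]).

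## 3. Invariance principles

### 3.1. Fractional Brownian limits

Let $W_H$ be a standard fractional Brownian motion of index $H\in\,]0,1]$, independent of $\eta$. It is a centered Gaussian process with continuous paths and covariance $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. The space $D([0,1])$ carries the uniform norm.

**Theorem 3.1** (Dedecker, Merlevède and Peligrad). *Assume (1) and (2), and let $H=\beta/2$.*

(i) *The finite-dimensional distributions of $\{v_n^{-1}S_{[nt]},\,t\in[0,1]\}$ converge to those of $\sqrt\eta\,W_H$.*

(ii) *Suppose also that $D_q<\infty$ for some $q\in[2,\infty[$ with $q>2/\beta$. Then the convergence holds in distribution in $D([0,1])$, and there is a constant $C$ such that*
$$\|S_n^*\|_2\le\|S_n^*\|_q\le Cv_n\qquad\text{for all }n\ge1. \tag{6}$$

**Remark 3.1.** When $\beta>1$ one may take $q=2$, so (ii) needs nothing beyond (1) and (2). This is Theorem 3.1 of [4]. When $\beta\le1$, the statement is Theorem 3.2 of [4].

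**Remark 3.2.** Our proof of (6) is a recursive form of the bisection arguments of Móricz [11] and Wu [16], Proposition 1. In this form it uses (2) only at $t=1/2$, so no uniform estimate on regularly varying sequences is needed.

### 3.2. Brownian limits with two moments

The remaining invariance theorem of [4] follows from Theorem 3.1. Put
$$A_n=\sum_{|j|\le n}a_j,\qquad s_n=\sqrt n\,|A_n|,\qquad r_k=\Big(\sum_{|j|\ge k}a_j^2\Big)^{1/2}.$$

**Corollary 3.1.** *Assume (1), and suppose that*
$$\sum_{|j|\le n}|a_j|=O(|A_n|)\qquad\text{and}\qquad\sum_{k=1}^nr_k=o(s_n). \tag{7}$$
*Then $\{s_n^{-1}S_{[nt]},\,t\in[0,1]\}$ converges in distribution in $D([0,1])$ to $\sqrt\eta\,W_{1/2}$, and $\|S_n^*\|_2=O(s_n)$.*

**Remark 3.3.** For martingale difference innovations, this is [5], Corollary 4. Theorem 3.3 of [4] reaches the same conclusion after strengthening (1), either by an Orlicz norm or by a logarithmic weight. The corollary shows that neither is needed.

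## 4. Proofs

### 4.1. Proof of Proposition 2.1

Suppose first that $b$ has finite support. If $f=P_0(f)$, then orthogonality and the inequalities of Burkholder and Minkowski give
$$\|L_b(f)\|_2=\|b\|\,\|f\|_2,\qquad\|L_b(f)\|_q\le C_q\|b\|\,\|f\|_q . \tag{8}$$
By regularity, $\xi_j=\sum_kP_{j-k}(\xi_j)=\sum_kp_k\circ T^{j-k}$. Multiplying by $b_j$ and summing over $j$ gives (3), and (4) follows from (8). Since $L_b(d)=\sum_kL_b(p_k)$, we also have
$$L_b(\xi_0)-L_b(d)=\sum_kL_{\tau^kb-b}(p_k),$$
and (5) follows from (8). By (4) and (8), all these series converge for every $b\in\ell^2$, and the relations extend by continuity. ∎

### 4.2. Proof of Lemma 2.1

Let $Y$ be bounded and invariant. The orthogonal projections $P_j(Y)=P_0(Y)\circ T^j$ all have the same norm, so they vanish by Bessel's inequality. If $g=P_j(g)$, then $\mathbf E(Yg)=\mathbf E(P_j(Y)g)=0$. Hence $\mathbf E(g|\mathcal I)=0$.

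Next, expand $\xi_0\xi_k=\sum_{j,l}(p_{-j}\circ T^j)(p_{k-l}\circ T^l)$, a series which converges absolutely in $\mathbf L^1$. The terms with $j\ne l$ are martingale differences, so
$$\mathbf E(\xi_0\xi_k|\mathcal I)=\sum_j\mathbf E(p_{-j}\,p_{k-j}|\mathcal I).$$
Since $\sum_{j,k}\|p_{-j}p_{k-j}\|_1\le D_2^2$, we may sum over $k$, and we obtain $\mathbf E(d^2|\mathcal I)$. ∎

### 4.3. Proof of Proposition 2.2

By (4), changing $b_n$ by at most $1/n$ in norm affects neither the hypotheses nor the conclusion. So let each $b_n$ have finite support. By the Cauchy–Schwarz inequality,
$$\delta_n:=\sum_j|b_{n,j+1}^2-b_{n,j}^2|\le2\|b_n\|\,\|\tau b_n-b_n\|\to0, \tag{9}$$
and $\max_jb_{n,j}^2\le\delta_n$ by telescoping.

Fix a *bounded* $f=P_0(f)$, and put
$$\zeta=\mathbf E(f^2|\mathcal I),\qquad x_{n,j}=b_{n,j}\,f\circ T^j,\qquad V_n=\sum_jx_{n,j}^2 .$$
Given $\varepsilon>0$, choose $m$ so that $h=m^{-1}\sum_{l=0}^{m-1}f^2\circ T^l-\zeta$ satisfies $\|h\|_2\le\varepsilon$. Each $f^2-f^2\circ T^l$ is a coboundary, so $f^2=\zeta+h+g-g\circ T$ for some bounded $g$. Summation by parts gives
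$$\big\|V_n-\|b_n\|^2\zeta\big\|_2\le\varepsilon\|b_n\|^2+\delta_n\|g\|_2 .$$
Hence $V_n\to\sigma^2\zeta$ in $\mathbf L^2$.

Now consider the finite product
$$\Pi_n=\prod_j(1+\mathrm ix_{n,j})=1+\sum_j\mathrm ix_{n,j}\prod_{l<j}(1+\mathrm ix_{n,l}).$$
The terms of the last sum are martingale differences, so $\mathbf E(\Pi_n|\mathcal I)=1$ by Lemma 2.1. For real $|x|\le1/2$, we have $1+\mathrm ix=\exp(\mathrm ix+x^2/2+\theta(x))$ with $|\theta(x)|\le|x|^3$. Thus, for large $n$,
$$\mathbf E\exp(-\sigma^2\zeta/2)=\mathbf E\big(\Pi_n\exp(-\sigma^2\zeta/2)\big)=\mathbf E\exp\big(\mathrm iL_{b_n}(f)+R_n\big),$$
where
$$R_n=\tfrac12(V_n-\sigma^2\zeta)+\sum_j\theta(x_{n,j}).$$
Here $V_n\le\|f\|_\infty^2\|b_n\|^2$ and $\sum_j|x_{n,j}|^3\le\delta_n^{1/2}\|f\|_\infty V_n$. So the $R_n$ are uniformly bounded and tend to $0$ in $\mathbf L^2$. It follows that
$$\mathbf E\exp\big(\mathrm iL_{b_n}(f)\big)\to\mathbf E\exp(-\sigma^2\zeta/2). \tag{10}$$

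It remains to pass from $f$ to $\xi_0$. Since $\|\tau^kb_n-b_n\|\le\min(|k|\,\|\tau b_n-b_n\|,\,2\|b_n\|)$, inequality (5) and dominated convergence give $\|L_{b_n}(\xi_0)-L_{b_n}(d)\|_2\to0$. Together with (8), (10) and $\eta=\mathbf E(d^2|\mathcal I)$, this yields
$$\limsup_n\big|\mathbf E\exp(\mathrm iL_{b_n}(\xi_0))-\mathbf E\exp(-\sigma^2\eta/2)\big|\le\sigma\|d-f\|_2+\frac{\sigma^2}2\|d^2-f^2\|_1 .$$
Take $f=P_0(d\mathbf 1_{|d|\le K})$ and let $K\to\infty$. Then $f\to d$ in $\mathbf L^2$, and the right-hand side tends to $0$. ∎

### 4.4. Proof of Theorem 3.1

*The weights.* For $0\le m\le n$, the sequence $c_n-c_m$ is a shift of $c_{n-m}$, so
$$\|c_n-c_m\|=v_{n-m}. \tag{11}$$
Also $c_{n,j+1}-c_{n,j}=a_{-j}-a_{n-j}$. Since $a$ is not periodic, this shows that $v_n>0$ for $n\ge1$. It also gives
$$\|\tau c_n-c_n\|\le2\|a\| . \tag{12}$$
By (2), $v_n\ge2^{H/2}v_{[n/2]}$ for all large $n$, and iterating shows that $v_n\to\infty$. By (11), $|v_{k+1}-v_k|\le v_1$. Therefore, for $t\in[0,1]$,
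$$v_{k_n}/v_n\to t^H\qquad\text{whenever }k_n-[nt]\in\{0,1\}. \tag{13}$$

*Finite-dimensional distributions.* Write $Z_n(t)=v_n^{-1}S_{[nt]}$ and $Z=\sqrt\eta\,W_H$. By (11) and (13), for $0\le s\le t\le1$,
$$\frac{\langle c_{[ns]},c_{[nt]}\rangle}{v_n^2}=\frac{v_{[ns]}^2+v_{[nt]}^2-v_{[nt]-[ns]}^2}{2v_n^2}\to\operatorname{Cov}\big(W_H(s),W_H(t)\big).$$
Given finitely many $\lambda_l\in\mathbf R$ and $t_l\in[0,1]$, let $b_n=v_n^{-1}\sum_l\lambda_lc_{[nt_l]}$. Then $\|b_n\|^2\to\sigma^2:=\operatorname{Var}(\sum_l\lambda_lW_H(t_l))$. Moreover $\|\tau b_n-b_n\|\to0$, by (12) and because $v_n\to\infty$. Proposition 2.2 gives
$$\mathbf E\exp\Big(\mathrm i\sum_l\lambda_lZ_n(t_l)\Big)\to\mathbf E\exp(-\sigma^2\eta/2)=\mathbf E\exp\Big(\mathrm i\sum_l\lambda_lZ(t_l)\Big).$$
Lévy's continuity theorem now proves (i).

*The maximal inequality.* Let $q$ be as in (ii), so that $1/q<H$. For $n\ge2$ and $m=[n/2]$, we have $n\le2m+1$, and hence
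$$S_n^*\le\max\big(S_m^*,\,S_m^*\circ T^{m+1}\big)+|S_{m+1}| .$$
The maximum on the right has $\mathbf L^q$ norm at most $2^{1/q}\|S_m^*\|_q$. By (4), the numbers $u_n=\|S_n^*\|_q/v_n$ are finite and satisfy
$$u_n\le2^{1/q}\,\frac{v_m}{v_n}\,u_m+C_qD_q\frac{v_{m+1}}{v_n}.$$
Both ratios tend to $2^{-H}$, and $2^{1/q-H}<1$. So there are $\rho<1$, $B$ and $n_0$ such that $u_n\le\rho u_{[n/2]}+B$ for $n>n_0$. By induction, $u_n\le\max(u_1,\dots,u_{n_0},B/(1-\rho))$ for all $n$. This is (6).

*Convergence in $D([0,1])$.* For an integer $m\ge1$, let $(\pi_mx)(t)=x([mt]/m)$. If $l/m\le t<(l+1)/m$, then
$$|Z_n(t)-\pi_mZ_n(t)|\le v_n^{-1}\,S^*_{[n/m]+1}\circ T^{[nl/m]}.$$
There are $m$ such intervals, and the difference vanishes at $t=1$. So (6) and (13) give
$$\limsup_n\Big\|\sup_t|Z_n(t)-\pi_mZ_n(t)|\Big\|_q\le Cm^{1/q-H}.$$
Let $F$ be bounded and $1$-Lipschitz on $D([0,1])$. By (i), $\mathbf EF(\pi_mZ_n)\to\mathbf EF(\pi_mZ)$ for each $m$. Therefore
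$$\limsup_n|\mathbf EF(Z_n)-\mathbf EF(Z)|\le Cm^{1/q-H}+|\mathbf EF(\pi_mZ)-\mathbf EF(Z)| .$$
The right-hand side tends to $0$ as $m\to\infty$, because $Z$ has continuous paths. Each of $Z_n$ and $Z$ takes its values in a separable subspace, so it is Borel measurable for the uniform norm. The portmanteau theorem completes the proof of (ii). ∎

### 4.5. Proof of Corollary 3.1

We first check (2). Let $\chi_k\in\ell^2$ be the indicator of $\{1,\dots,k\}$, so that $c_k=\sum_ja_j\tau^j\chi_k$ coordinatewise. Let $1\le k,m\le n$. The terms with $|j|\ge m$ add up to a sequence of norm at most $nr_m$. We also have $\|\tau^j\chi_k-\chi_k\|\le\sqrt{2|j|}$ and $\sum_{m\le|j|\le n}|a_j|\le\sqrt{2n}\,r_m$. Hence
$$\|c_k-A_n\chi_k\|\le\sqrt{2m}\sum_{|j|\le n}|a_j|+3nr_m .$$
Take $m=[\varepsilon n]$ with $0<\varepsilon<1$. By (7), the first term is $O(\sqrt\varepsilon\,s_n)$. The second is $o(s_n)$, since $mr_m\le r_1+\cdots+r_n$. As $\varepsilon$ is arbitrary, $v_{[nt]}/s_n\to\sqrt t$. Thus $v_n\sim s_n$, and (2) holds with $\beta=1$.

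Next, apply Doob's $\mathbf L^2$ inequality to each inner sum in $\xi_1+\cdots+\xi_l=\sum_k\sum_{j=1}^lp_k\circ T^{j-k}$. This gives $\|\max_{l\le n}|\xi_1+\cdots+\xi_l|\|_2\le2\sqrt nD_2$. We use this bound for the coefficients $a_j$ with $|j|\le n$, and (4) for the others. For large $n$, we get
$$\|S_n^*\|_2\le\Big(2\sqrt n\sum_{|j|\le n}|a_j|+nr_n\Big)D_2\le C's_nD_2, \tag{14}$$
where $C'$ depends only on $a$.

Finally, let $p_k'=P_0(p_k\mathbf 1_{|p_k|\le K})$ for $|k|\le K$, and $p_k'=0$ otherwise. The variable $\xi_0'=\sum_kp_k'\circ T^{-k}$ is regular, and $P_0(\xi_0'\circ T^k)=p_k'$. Let $S_n'$ and $\eta'$ be the corresponding sums and variance. Theorem 3.1, with $q=4$, shows that $\{s_n^{-1}S'_{[nt]}\}$ converges in distribution to $\sqrt{\eta'}\,W_{1/2}$. By (14), applied to $\xi_0-\xi_0'$,
$$\limsup_ns_n^{-1}\Big\|\max_{l\le n}|S_l-S_l'|\Big\|_2\le C'\sum_k\|p_k-p_k'\|_2 .$$
As $K\to\infty$, the last sum tends to $0$ by dominated convergence. Hence $\eta'\to\eta$ in $\mathbf L^1$, by Lemma 2.1. Testing against bounded Lipschitz functions, as in Section 4.4, gives the result. ∎

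## References

[1] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. New York: Wiley.

[2] Cohen, L.W. (1940). On the mean ergodic theorem. *Ann. of Math.* **41** 505–509.

[3] Davydov, Yu.A. (1970). The invariance principle for stationary processes. *Theory Probab. Appl.* **15** 487–498.

[4] Dedecker, J., Merlevède, F. and Peligrad, M. (2011). Invariance principles for linear processes with application to isotonic regression. *Bernoulli* **17** 88–113. arXiv:0903.1951.

[5] Dedecker, J., Merlevède, F. and Volný, D. (2007). On the weak invariance principle for non-adapted sequences under projective criteria. *J. Theoret. Probab.* **20** 971–1004.

[6] Hall, P. and Heyde, C.C. (1980). *Martingale Limit Theory and Its Application*. New York: Academic Press.

[7] Hannan, E.J. (1973). Central limit theorems for time series regression. *Z. Wahrsch. Verw. Gebiete* **26** 157–170.

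[8] Klicnarová, J., Volný, D. and Wang, Y. (2016). Limit theorems for weighted Bernoulli random fields under Hannan's condition. *Stochastic Process. Appl.* **126** 1819–1838. arXiv:1504.01419.

[9] Konstantopoulos, T. and Sakhanenko, A. (2004). Convergence and convergence rate to fractional Brownian motion for weighted random sums. *Sib. Elektron. Mat. Izv.* **1** 47–63.

[10] McLeish, D.L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* **2** 620–628.

[11] Móricz, F. (1976). Moment inequalities and the strong laws of large numbers. *Z. Wahrsch. Verw. Gebiete* **35** 299–314.

[12] Peligrad, M. (2012). Asymptotic properties for linear processes of functionals of reversible Markov chains. arXiv:1205.5575.

[13] Peligrad, M. and Utev, S. (1997). Central limit theorem for linear processes. *Ann. Probab.* **25** 443–456.

[14] Peligrad, M. and Utev, S. (2006). Central limit theorem for stationary linear processes. *Ann. Probab.* **34** 1608–1622.

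[15] Taqqu, M.S. (1975). Weak convergence to fractional Brownian motion and to the Rosenblatt process. *Z. Wahrsch. Verw. Gebiete* **31** 287–302.

[16] Wu, W.B. (2007). Strong invariance principles for dependent random variables. *Ann. Probab.* **35** 2294–2320.

[17] Wu, W.B. and Shao, X. (2006). Invariance principles for fractionally integrated nonlinear processes. arXiv:math/0608223.
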